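\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\fk}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\lsc}{\lambda_{\rm sc}}
\newcommand{\lsp}{\lambda_{\rm sp}}
\newcommand{\hf}{\tfrac12}
\newcommand{\tSpin}{\widetilde{Spin}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Small genuine unitary representations]{The genuine unitary representations associated to small nilpotent orbits for real Spin groups}
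\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tSpin(p,q)$, $p,q\ge4$, be the nonlinear double cover of $Spin(p,q)$. We classify its genuine irreducible representations with spherical associated variety, with no assumption on the infinitesimal character or on the parity of $p+q$, and we decide which are unitary. The unitary ones are finite in number, and their $K$-spectra are spaces of regular sections on nilpotent orbits. Besides the unipotent representations of Loke--Savin and Barbasch--Tsai, the list contains a second series, at another infinitesimal character, for which the fiber of the bundle is a spin module. This determines all genuine irreducible unitary representations with bounded $K$-multiplicities.
\end{abstract}
\maketitle

\section{Introduction}

Let $G_0=\tSpin(p,q)$, $p,q\ge3$, be the simply connected group with Lie algebra $\fk g_0=\fk{so}(p,q)$. Put $N=p+q$ and $n=\lfloor N/2\rfloor$, and let $V=V^+\oplus V^-$ be the complexified defining representation. Write $\fk g=\fk k+\fk s$ for the complexified Cartan decomposition and $K=Spin(p,\bb C)\times Spin(q,\bb C)$. A $(\fk g,K)$-module is \emph{genuine} if $\zeta=(-1,-1)\in K$ acts by $-1$.

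\begin{definition}
An irreducible $(\fk g,K)$-module is \emph{associated} to a nilpotent orbit $\cO=K\cdot e\subset\fk s$ if $\overline\cO$ is a component of its associated variety. We call $\cO$ \emph{small} if $e$ has Jordan type $[2^{2k}1^m]$ or $[3\,2^{2k}1^m]$.
\end{definition}

For $p,q\ge4$ the small orbits are the spherical ones \cite{Ki}, \cite[Appendix A]{BCG}. For a representation $\psi$ of the stabilizer $K_e$, let
\[
R(\cO,\psi)=\Ind_{K_e}^K\psi
\]
be the space of regular sections of the corresponding bundle. The orbit method predicts unitary representations with $K$-spectra of this form \cite{V}.

Loke and Savin \cite{LS1} constructed genuine unitary representations associated to $[2^{2r}1^m]$ for $N$ odd. Barbasch and Tsai \cite{BT} treated $[3\,2^{2k}1^m]$, $k>0$, for $N$ even. They fix one infinitesimal character, list the genuine representations having it, and match their $K$-spectra with spaces $R(\cO,\psi)$, $\dim\psi=1$. Related results at infinitesimal character $\rho/2$ are in \cite{Ts1,Ts2}. Much of this now fits into a general theory. For orbits with boundary of codimension at least four, Losev and Yu \cite{LY} classify the modules annihilated by the unipotent ideal of \cite{LMM}. Davis and Mason-Brown \cite{DM} prove that these are unitary and have the predicted $K$-spectra. See \cite{Y} for the special unipotent case.

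For the orbits above, these classifications concern a single primitive ideal. In this paper we remove that hypothesis and find all genuine unitary representations associated to the orbits. The answer is larger than the unipotent list.

\medskip
We use signed Young diagrams as in \cite{CM,BT}. The block $3^+$ has signs $+-+$, and $1^{+,c}$ stands for $c$ blocks of size one with sign $+$. Put $m=c+d$ and consider, for $m$ odd,
\[
\begin{array}{llll}
\text{Case B:}&[2^{2r}\,1^{+,c}\,1^{-,d}],&(p,q)=(2r+c,\,2r+d),&r\ge1,\\
\text{Case D:}&[3^+\,2^{2r-2}\,1^{+,c}\,1^{-,d}],&(p,q)=(2r+c,\,2r+d-1),&r\ge2.
\end{array}
\]
The diagrams with $3^-$ are obtained by interchanging $V^+$ and $V^-$, and are counted under Case D.

Let $\Lambda$ be the set of $\la=(a_1,\dots,a_r;b_1,\dots,b_{n-r})$ such that one of the blocks $a,b$ has entries in $\bb Z$, the other has entries in $\bb Z+\hf$, and $\la$ is strictly dominant for $B_r\times B_{n-r}$ in Case B, or for $D_r\times D_{n-r}$ in Case D. Two elements of $\Lambda$ are distinguished:
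\[
\begin{array}{c|c|c}
&\lsc&\lsp\\\hline
\text{B}&(r,\dots,1;\ n-r-\hf,\dots,\hf)&(r-\hf,\dots,\hf;\ n-r,\dots,1)\\
\text{D}&(r-\hf,\dots,\hf;\ n-r-1,\dots,0)&(r-1,\dots,0;\ n-r-\hf,\dots,\hf)
\end{array}
\]
They are $W$-conjugate only for $m=1$. The infinitesimal character used in \cite{LS1,BT} is $\lsc$. For $\min(c,d)\le1$ define $\kappa$ by the following table.
\[
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{m=1}&\multicolumn{3}{c}{m\ge3}\\
&c=0&d=0&c=0&d=0&\min(c,d)=1\\\hline
\text{B}&4&4&2&2&1\\
\text{D}&8&2&4&1&2
\end{array}
\]

\begin{theorem}\label{t:main}
Let $X$ be an irreducible genuine $(\fk g,K)$-module associated to a small orbit $\cO$. If $\min(p,q)=3$, assume that $\cO$ is not of type $[3\,1^{N-3}]$.
\begin{enumerate}
\item The associated variety of $X$ is $\overline\cO$. The diagram of $\cO$ is in Case B or D, with $m$ odd and $\min(c,d)\le1$, and the infinitesimal character of $X$ lies in $\Lambda$. For each such diagram and each $\la\in\Lambda$ there are exactly $\kappa$ such modules.
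\item $X$ is unitary if and only if its infinitesimal character is $\lsc$, or is $\lsp$ and $cd=0$.
\item If $X$ is unitary, then it is multiplicity free and $X|_K\cong R(\cO,\psi)$ with $\psi$ irreducible. Here $\dim\psi=1$ at $\lsc$ and $\dim\psi=2^{(m-1)/2}$ at $\lsp$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:main}
Let $4\le p\le q$. A genuine irreducible unitary representation of $\tSpin(p,q)$ with bounded $K$-multiplicities is multiplicity free. The number of such representations is as follows.
\[
\begin{array}{l|c|l}
&\text{number}&\text{not at }\lsc\\\hline
p\text{ even},\ q\text{ odd}&4&2\text{ if }q\ge p+3,\text{ otherwise }0\\
p\text{ odd},\ q\text{ even}&1&0\\
p,q\text{ odd}&4&1\text{ if }q\ge p+4,\text{ otherwise }0\\
p=q\text{ even}&16&0\\
p<q\text{ even}&10&4
\end{array}
\]
\end{cor}

The statements about modules at $\lsc$ are known from the work quoted above. In particular we claim no priority for the splitting of the restrictions that is conjectured in the arXiv version of \cite{BT}; see also \cite{LS2}. (The final count in that version should read $2$, not $1$, in its Cases 7 and 8.) Our contribution is the classification at all other infinitesimal characters, and chiefly part (2).

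For $m\ge3$ the unitary modules at $\lsp$ are not annihilated by the unipotent ideal of the orbit, and we have not found them in the literature. Their analogue for $\fk{so}(2,q)$ is Dirac's spinor singleton. Their positivity should also be accessible through the criterion \cite[Theorem 1.5]{DM}, once their associated cycles are known. We give a direct proof, based on a characteristic identity of the kind introduced in \cite{BG}; compare \cite{Me} for $\fk{so}(2,q)$. The passage from Case B to Case D by restriction is taken from \cite{BT}.

\medskip
Section 2 determines the orbits and primitive ideals that can occur. Section 3 computes the spaces of regular sections. In Section 4 we construct the modules at $\lsc$ and $\lsp$, decide their unitarity, and compare their $K$-types with Section 3. Section 5 shows that the list is complete. In Section 6 we prove that no other infinitesimal character carries a unitary module. The point there is that a certain self-adjoint element of $U(\fk g)$ acts nilpotently, and so must act by zero.

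\section{Preliminaries}

\subsection{Nilpotent orbits}
Let $\cO$ be small, with $2k$ blocks of size two and with blocks $1^{+,c}1^{-,d}$, $m=c+d$. Fix a normal triple $\{e,h,f\}$. Its centralizers in $\fk g$ and $K$ are denoted $\fk q$ and $K_Q$, so
\[
\fk q=\fk{sp}(2k)\oplus\fk{so}(m),\qquad \fk k_Q=\fk{gl}(k)\oplus\fk{so}(c)\oplus\fk{so}(d).
\]
The $1$-eigenspaces $U^\pm\subset V^\pm$ of $h$ are dual $\fk{gl}(k)$-modules. Let $\rho_\cO$ be half the trace of $\fk k_Q$ on $\fk k_e$.

Let $X$ be irreducible and associated to $\cO$. Losev's restriction functor (\cite[\S6.1]{L}, \cite[\S5]{LY}) attaches to $X$ a nonzero finite dimensional module $X_\dagger$ over the finite $W$-algebra of $e$, hence over its subalgebra $\fk q$. The group $K_Q$ acts on $X_\dagger$, with $\zeta$ acting as it does on $X$. The differential of this action differs from the action of $\fk k_Q\subset\fk q$ by $\rho_\cO$. The next lemma is a form of the quasi-admissibility condition studied in \cite{GLT}.

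\begin{lemma}\label{l:parity}
If $X$ is genuine, then $\min(c,d)\le1$. If moreover $k>0$, then $m$ is odd.
\end{lemma}
\begin{proof}
Suppose $H\in\fk k_Q$ is a coroot of $[\fk q,\fk q]$ whose nonzero eigenvalues on each of $V^\pm$ are $1,-1$, each occurring once. Then $\exp(2\pi iH)=\zeta$. As an element of $\fk q$, $H$ has integer eigenvalues on $X_\dagger$. Hence $\rho_\cO(H)\in\bb Z+\hf$.

If $c,d\ge2$, there is such an $H$ in $\fk{so}(c)\oplus\fk{so}(d)$. It is conjugate to $-H$ under $O(c)\times O(d)$, which normalizes $\fk k_e$. So $\rho_\cO(H)=0$, a contradiction.

If $k>0$, take $H\in\fk{gl}(k)$ acting on $U^+$ by $\mathrm{diag}(1,0,\dots,0)$. Up to trivial summands, the $\fk{gl}(k)$-module $\fk k_e$ consists of $\fk{gl}(k)\oplus\Lambda^2U^+\oplus\Lambda^2U^-$, one copy of $U^\pm$ for each block $1^\pm$, and $U^+\oplus U^-$ for a block of size three. So $\rho_\cO(H)=(c-d)/2$, and $m$ is odd.
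\end{proof}

If $k=0$, the condition $\min(c,d)\le1$ forces $\min(p,q)=3$ and type $[3\,1^{N-3}]$. So under the hypotheses of Theorem \ref{t:main} we are in Case B or D with $m$ odd and $\min(c,d)\le1$. \emph{We assume this from now on.}

Let $\bb O\subset\fk g$ be the complex orbit containing $\cO$. By the dimension formulas of \cite{CM}, its boundary has codimension $2m+2$ in Case B and $\min(2r,2m+2)$ in Case D. Both numbers are at least $4$. By \cite[Theorem 4.6]{V}, the associated variety of $X$ is therefore $\overline\cO$.

\begin{lemma}\label{l:comp}
The sum of $|\pi_0(K_Q)|$ over the $K$-orbits with a given diagram is at most $\kappa$.
\end{lemma}
\begin{proof}
The centralizer of the triple in $O(p)\times O(q)$ is $GL(k)\times O(c)\times O(d)$, with an extra factor $O(1)$ in Case D. The element $-1\in O(1)$ has determinants $(1,-1)$. So in Case B the diagram consists of two $K$-orbits if $cd=0$ and of one otherwise, and the centralizer in $SO(p)\times SO(q)$ is connected. In Case D it consists of two orbits if $c=0$ and of one otherwise, and that centralizer has two components if $d>0$ and one if $d=0$.

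By the previous proof, $\zeta\in K_Q^0$. If $m\ge3$, a full rotation in $SO(c)$ or $SO(d)$ puts $(-1,1)$ in $K_Q^0$ as well. So passing to $K$ adds no components if $m\ge3$, and at most doubles their number if $m=1$.
\end{proof}

\subsection{Primitive ideals}
For $\la\in\Lambda$ let $I_\la$ be the maximal ideal of $U(\fk g)$ with infinitesimal character $\la$. It is the annihilator of the irreducible module $L(\la)$ of highest weight $\la-\rho$.

\begin{prop}\label{p:prim}
The primitive ideals with associated variety $\overline{\bb O}$ are the $I_\la$, $\la\in\Lambda$.
\end{prop}
\begin{proof}
We use the following facts \cite{J1,J2,BV}. Let $I$ be primitive, with infinitesimal character $\la$ chosen dominant for its integral roots. The Goldie rank polynomial $p_I$ is a homogeneous polynomial in the integral coroots, and $p_I(\la)\ne0$. Under the integral Weyl group $W_\la$ it generates a special representation $\sigma$, in the lowest degree in which $\sigma$ occurs. Under $W$ it generates, again in lowest degree, the Springer representation of the dense orbit in the associated variety of $I$. Finally, $\sigma$ is the sign representation exactly when $\la$ is regular and $I$ is maximal.

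By a Specht polynomial of a given shape we mean a product of Vandermonde determinants in the variables $x_i^2$, one for each column. In Case B we also multiply by all the variables involved. The Springer representation of $\bb O$ has bipartition $(\emptyset,[2^r1^{n-2r}])$ \cite[\S10.1]{CM}. It is spanned by the Specht polynomials with two columns, of lengths $n-r$ and $r$. For $\la\in\Lambda$ the product of the positive integral coroots is one of these. So $I_\la$ has variety $\overline{\bb O}$.

Conversely, let $I$ have variety $\overline{\bb O}$. Then $p_I$ is odd in each variable in Case B, and even in each variable in Case D. The group $W_\la$ has a factor of type B (resp.\ D) on the coordinates in $\bb Z$, another on those in $\bb Z+\hf$, and factors of type A on the rest. For a factor of type A, $p_I$ is killed by a sum $\sum\pm\partial_i$ over its coordinates. The terms $\partial_ip_I$ have different parities, so each vanishes. Thus $p_I$ does not involve these coordinates, and in Case B there are none.

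On the other two factors, $\sigma$ is realized in polynomials of the same parity as $p_I$. It is therefore spanned by products of Specht polynomials of two shapes $\tau_1,\tau_2$. Such a product is a Specht polynomial whose columns are those of $\tau_1$ and $\tau_2$, together with a column of length one for each remaining coordinate. These columns must have lengths $n-r$ and $r$.

By the symbol criterion, $(\emptyset,\tau)$ is special in type B only if $\tau$ is a column, and in type D only if $\tau$ is a hook. In Case D there are no columns of length one, since $n-r\ge r\ge2$. So in both cases $\tau_1,\tau_2$ are single columns and no coordinates remain. Hence $\sigma$ is the sign representation, and $I=I_\la$ with $\la$ conjugate to an element of $\Lambda$.
\end{proof}

The set $\Lambda$ lies in one coset of the weight lattice, and consists of regular weights dominant for the same integral system. So the translation functors between its elements are equivalences \cite{BeG}. They preserve associated varieties and the action of $\zeta$. This gives:

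\begin{cor}\label{c:trans}
The number of irreducible genuine modules associated to $\cO$ with infinitesimal character $\la$ is the same for all $\la\in\Lambda$.
\end{cor}

\section{Regular Sections}\label{s:reg}

A $K$-type is written $(\mu\mid\nu)$, by its highest weights for the two factors. Throughout, $\xi=(\xi_1\ge\dots\ge\xi_r\ge0)$ runs over partitions, and $\xi+t$ means that $t$ is added to each coordinate. A superscript $\pm$ multiplies the last coordinate by $\pm1$.

\subsection{Case B}
Let $c=0$ and $m\ge3$. Then $K_Q$ is connected, with Lie algebra $\fk{gl}(r)\oplus\fk{so}(m)$. Let $\psi$ be the tensor product of $\det_{U^+}^{-m/2}$ and the spin module of $\fk{so}(m)$, extended trivially to $K_e$.

\begin{prop}\label{p:RB}
$R(\cO,\psi)$ is the multiplicity free sum of the $K$-types
\begin{equation}\label{e:KB}
\big((\xi+\tfrac{m+1}2)^\pm\ \big|\ \xi+\hf,\ \hf,\dots,\hf\big).
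\end{equation}
The two signs belong to the two orbits with this diagram. The types of $R(\cO,1)$ are $(\xi^\pm\mid\xi,0,\dots,0)$, with the same sign.
\end{prop}
\begin{proof}
Since $\mathrm{ad}\,h$ has no eigenvalue larger than $2$ on $\fk g$, the unipotent radical of $K_e$ is the whole unipotent radical of the parabolic subgroup of $K$ defined by $h$. Let $\fk n$ be its Lie algebra. The multiplicity of a $K$-type $F$ is $\dim((F^*)^{\fk n}\otimes\psi)^{K_Q}$.

Let $(\mu\mid\nu)$ be the highest weight of $F^*$, in coordinates adapted to $U^\pm$. Then $(F^*)^{\fk n}$ is the irreducible module of $\fk{gl}(U^+)\oplus\fk{gl}(U^-)\oplus\fk{so}(m)$ with this highest weight. As $U^-$ is dual to $U^+$, Schur's lemma gives multiplicity one if $\mu_i=\nu_i+m/2$ for $i\le r$ and $\nu_j=\hf$ for $j>r$, and zero otherwise. In particular $\psi$ does integrate to $K_Q$. The same computation applies to the trivial representation. Passing to the dual, or to the other family of maximal isotropic subspaces $U^+$, affects only the sign of $\mu_r$.
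\end{proof}

\subsection{Case D}\label{ss:RD}
Add a unit vector $v_0$ to $V^-$, and let primes refer to $\tSpin(p,q+1)$. Let $\iota$ be conjugation by the reflection in $v_0$, so that $\fk g=(\fk g')^\iota$. Let $\cO'\subset\fk s'$ be an orbit with diagram $[2^{2r}1^{+,c}1^{-,d}]$.

\begin{lemma}\label{l:proj}
The elements $e'\in\cO'$ with $e'v_0\ne0$ form one $K$-orbit, whose complement has codimension at least two. The projection $\fk s'\to\fk s$ maps it onto an orbit $\cO$ with diagram $[3^+2^{2r-2}1^{+,c}1^{-,d}]$, with fibers $\{e',\iota e'\}\cap\cO'$.
\end{lemma}
\begin{proof}
An element $e'$ is a nondegenerate tensor in $U^+\otimes U^-$, where $U^\pm$ are isotropic $r$-planes. The condition $e'v_0=0$ says that $U^-\perp v_0$. It is either empty or of codimension $r\ge2$.

Otherwise $e'=w\wedge(v_0+iv_1)+e''$. Here $w\in U^+$, $v_1\in V^-$ is a unit vector, and $e''$ has type $[2^{2r-2}]$ on a subspace orthogonal to $w,v_0,v_1$. Transitivity follows from Witt's theorem. The projection is $e=iw\wedge v_1+e''$, which has the stated diagram. Finally $e^2$ determines $w\otimes w$, so $e$ determines the component $w\wedge v_0$ up to sign.
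\end{proof}

Regular sections extend across codimension two. So for any representation $\psi'$ of $K'_{e'}$,
\begin{equation}\label{e:RD}
R(\cO',\psi')|_K=R\big(\cO,\Ind_{K_{e'}}^{K_e}\psi'\big).
\end{equation}
If $d=0$, then $\iota$ exchanges the two families of planes $U^-$, and $K_e=K_{e'}$. If $c=0$, then $p,q$ are even, and $\iota=\mathrm{Ad}(z)$ for a lift $z\in K$ of $-1_V$. This element is central in $G_0$, and $K_e=K_{e'}\sqcup zK_{e'}$.

\section{Representations}

We begin with the modules of \cite{LS1}, as listed in \cite[\S4]{BT}. In Case B we may assume $c<d$. There are $\kappa$ irreducible genuine unitary modules with infinitesimal character $\lsc$ and complex orbit $\bb O$. They are multiplicity free, with $K$-types
\begin{equation}\label{e:LS}
\big((\xi+\tfrac{q-p}2)^\pm\ \big|\ \xi,0,\dots,0\big).
\end{equation}
If $c=0$ there is one module for each sign. If $c=1$ only the sign $+$ occurs. If $m=1$ there are two more modules, with $\xi$ replaced by $\xi+\hf$.

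\begin{theorem}\label{t:rep}
For each diagram, and for each of $\lsc$ and $\lsp$, there are $\kappa$ inequivalent irreducible genuine modules with this diagram and infinitesimal character that have the following properties.
\begin{enumerate}
\item[(a)] At $\lsc$ they are unitary and multiplicity free.
\item[(b)] At $\lsp$ with $\min(c,d)=1$ they are not unitary.
\item[(c)] At $\lsp$ with $m\ge3$ and $cd=0$ they are unitary and multiplicity free, with the $K$-types below. The $\delta_i$ are integers.
\end{enumerate}
\begin{description}
\item[Case B, $c=0$] The types \eqref{e:KB}, with one module for each sign.
\item[Case D, $c=0$] The types
\[
\big((\xi+\tfrac{m+1}2)^\pm\ \big|\ \delta+\hf,\ \hf,\dots,\hf,\ \tfrac{(-1)^j}2\big),\qquad \xi_1\ge\delta_1\ge\dots\ge\xi_r\ge\delta_r\ge0,\quad j=0,1.
\]
There is one module for each sign and each parity of $j+\sum(\xi_i+\delta_i)$.
\item[Case D, $d=0$] One module, with types
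\[
\big(\xi+\hf,\ \hf,\dots,\hf\ \big|\ \delta+\tfrac{m+1}2\big),\qquad \xi_1\ge\delta_1\ge\dots\ge\delta_{r-1}\ge\xi_r.
\]
\end{description}
\end{theorem}

\subsection{A quadratic identity}
In this subsection we are in Case B, and $\la=(a;b)$ is $\lsc$ or $\lsp$. Note that $a_1+b_1=N/2-1$. Choose an orthonormal basis of $V$ adapted to $V^\pm$, and let $X_{kl}=E_{kl}-E_{lk}\in\fk g$. For a $\fk g$-module $Y$, let $M$ be the operator on $V\otimes Y$ with matrix entries $-X_{kl}$. It equals $\hf(\Omega_{V\otimes Y}-\Omega_V-\Omega_Y)$, where $\Omega$ is the Casimir operator.

\begin{lemma}\label{l:quad}
The entries of $(M+a_1)(M+b_1)$ lie in $I_\la$.
\end{lemma}
\begin{proof}
The character of $L(\la)$ is $\sum_{w\in W_\la}\mathrm{sgn}(w)e^{w\la}$ divided by the Weyl denominator. The character of $V\otimes L(\la)$ is the sum of the same expressions for $\la+\eta$, as $\eta$ runs over the weights $0,\pm\ep_i$ of $V$. The term $\eta=0$ cancels the term $\eta=-\ep_j$ for which $\la_j=\hf$. Apart from $\eta=\ep_1,\ep_{r+1}$, all other terms are singular and vanish.

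So the composition factors are $L(\la+\ep_1)$ and $L(\la+\ep_{r+1})$. On them $M$ acts by $a_1+1-N/2=-b_1$ and by $b_1+1-N/2=-a_1$. Hence the product vanishes on $V\otimes L(\la)$.
\end{proof}

\begin{lemma}\label{l:inv}
Let $V=V_1\oplus V_2$ be an orthogonal decomposition. Every $O(V_1)\times O(V_2)$-invariant element of $U(\fk g)$ is congruent modulo $I_\la$ to an element of the center of $U(\fk{so}(V_1))$.
\end{lemma}
\begin{proof}
By the first fundamental theorem of invariant theory, the invariants in $S(\fk g)$ are generated by traces of closed words in the four blocks $x_{ij}$ of the generic element $x$. By Lemma \ref{l:quad}, $\gr I_\la$ contains the entries of $x^2$. Modulo these,
\[
x_{12}x_{21}=-x_{11}^2,\qquad x_{22}x_{21}=-x_{21}x_{11},\qquad x_{22}^2=-x_{21}x_{12}.
\]
So every such trace reduces to $0$ or to $\pm\tr x_{11}^j$. The ideal $I_\la$ is stable under $O(V)=\pm SO(V)$, so we may take invariants and use induction on the degree.
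\end{proof}

\subsection{Proof of Theorem \ref{t:rep} in Case B}\label{ss:B}
Part (a) and the case $m=1$ are in \cite{LS1}. So let $m\ge3$ and $c\in\{0,1\}$. Let $Y_0$ be the module \eqref{e:LS} with sign $+$; the other sign is obtained by an outer automorphism. Let $Y$ be the translate of $Y_0$ to $\lsp$.

The difference $\lsp-\lsc$ is an extremal weight of the spin module $S$ of $\fk g$. So $Y$ is a primary component of $Y_0\otimes S$. Both factors are Hermitian, and the primary decomposition is orthogonal because the infinitesimal characters are real and $-1\in W$. Thus $Y$ has a nondegenerate invariant Hermitian form.

\subsubsection*{Step 1: the blocks of $M$}
Let $M_\pm$ be the diagonal blocks of $M$, and let $P:V^+\otimes Y\to V^-\otimes Y$ be the off-diagonal one. They commute with $K$, and the entries of $P$ span $\fk s$. Give $V^\pm$ the positive Hermitian forms for which our basis is orthonormal. The $X_{kl}\in\fk s$ are self-adjoint on $Y$, so the fourth block of $M$ is $-P^*$. Lemma \ref{l:quad} gives
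\begin{equation}\label{e:blocks}
P^*P=(M_++a_1)(M_++b_1),\qquad PM_++M_-P=(1-N/2)P,
\end{equation}
where $a_1=r-\hf$ and $b_1=r+\frac{m-1}2$.

For a $K$-type $(\mu\mid\nu)$ put $\alpha_i=\mu_i+p/2-i$ and $\beta_j=\nu_j+q/2-j$. A \emph{step} from $\mu$ is a constituent $F_{\tilde\mu}$ of $V^+\otimes F_\mu$. We give it the label $t=\pm\alpha_i$ if $\tilde\mu=\mu\pm\ep_i$, and $t=-\hf$ if $\tilde\mu=\mu$. The last possibility occurs exactly when $p$ is odd and $\mu_r>0$. Steps from $\nu$ are labelled in the same way, using $\beta$.

By the Casimir formula, $M_+$ acts on a step with label $t$ by $t+1-p/2$. If $\nu\to\tilde\nu$ is a step with label $t'$, then $M_-$ acts on $F_\nu\subset V^-\otimes F_{\tilde\nu}$ by $-t'-q/2$. So \eqref{e:blocks} says the following.
\begin{itemize}
\item[($*$)] Let $w$ lie in the part of $V^+\otimes Y_{(\mu\mid\nu)}$ given by a step $\mu\to\tilde\mu$ with label $t$. Then $Pw$ lies in the sum of the spaces $V^-\otimes Y_{(\tilde\mu\mid\tilde\nu)}$ for which $\nu\to\tilde\nu$ is a step with the same label $t$. Moreover
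\[
P^*Pw=Q(t)w,\qquad Q(t)=\big(t+\tfrac{1-c}2\big)\big(t+\tfrac{m+1-c}2\big).
\]
\end{itemize}

\subsubsection*{Step 2: the $K$-types}
Let $\Sigma$ be the set of dominant weights
\[
\big(\xi+\tfrac{q-p+1}2\ \big|\ \xi+\hf,\ \hf,\dots,\hf,\pm\hf\big).
\]
The last sign is $+$ if $c=0$. It is arbitrary if $c=1$, when $q$ is even. On $\Sigma$ we have
\[
\alpha_i=\beta_i=\xi_i+r-i+\tfrac{m+1-c}2\qquad(i\le r).
\]

Since $Y\subset Y_0\otimes S$, every $K$-type of $Y$ has $\alpha_r>0$, $|\alpha_i-\beta_i|\le1$ for $i\le r$, and $|\nu_j|=\hf$ for $j>r$. Since $Q(\alpha_i)>0$, ($*$) allows us to increase $\mu$ by any step $+\ep_i$. So $Y$ has a $K$-type for which $\alpha_r$ and all the differences $\alpha_i-\alpha_{i+1}$ are large. For this type each $\alpha_i$ must be the label of a step from $\nu$, which forces $\alpha_i=\beta_i$. Hence $Y$ has a $K$-type in $\Sigma$.

For a type in $\Sigma$, the steps from $\nu$ have distinct labels. So ($*$) allows only the following transitions.
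\begin{itemize}
\item The label $\pm\alpha_i$ changes $\xi$ to $\xi\pm\ep_i$. If this is a partition, then $Q>0$. If not, the required step from $\nu$ does not exist, and $Pw=0$.
\item For $c=1$, the label $-\hf$ reverses the sign of the last coordinate of $\nu$. Here $Q(-\hf)=-(m-1)/4<0$.
\end{itemize}
These transitions stay in $\Sigma$ and connect it. Since $Y$ is irreducible, its set of $K$-types is $\Sigma$.

\subsubsection*{Step 3: multiplicity one}
The algebra $U(\fk g)^K$ acts irreducibly on each multiplicity space. The group $O(p)\times O(q)$ acts on this algebra through a quotient of order two, because $N$ is odd. The even elements act by scalars, by Lemma \ref{l:inv}.

The Pfaffian of the even-dimensional one of $\fk{so}(p),\fk{so}(q)$ is an odd element. It acts on each type in $\Sigma$ by a nonzero scalar, since no $\alpha_i$ or $\beta_j$ vanishes. The product of an odd element with the Pfaffian is even. So the odd elements also act by scalars, and $Y$ is multiplicity free.

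\subsubsection*{Step 4: signs}
The form is now definite on each $K$-type. By ($*$), $\langle Pw,Pw\rangle=Q(t)\langle w,w\rangle$. If $c=0$, all $K$-types therefore have the same sign, and $Y$ is unitary. If $c=1$, then after normalizing the form,
\begin{equation}\label{e:sign}
\text{its sign on }(\mu\mid\nu)\text{ is the sign of the last coordinate of }\nu.
\end{equation}
So $Y$ is not unitary. \qed

\subsection{Restriction, and the proof of Theorem \ref{t:rep} in Case D}\label{ss:D}
We use the notation of \S\ref{ss:RD}. Let $\la'$ be $\lsc$ or $\lsp$ for $\fk g'$, and let $Y$ be one of the corresponding modules of \S\ref{ss:B}. Put $\cA'=U(\fk g')/I_{\la'}$, and let $\cA$ be the image of $U(\fk g)$ in it. Let $Z_k=X_{k0}$ be the basis of the complement of $\fk g$ in $\fk g'$.

\begin{lemma}\label{l:cliff}
If $Y\not\cong Y^\iota$, then $Y$ is irreducible under $\fk g$. If $Y\cong Y^\iota$, let $J$ be an involution of $Y$ implementing $\iota$. Then the two eigenspaces of $J$ are irreducible inequivalent $\fk g$-modules, and $Y=\cA'\otimes_\cA X$ for each of them $X$. The restrictions of $Y_1$ and $Y_2$ have a common summand only if $Y_2\cong Y_1$ or $Y_2\cong Y_1^\iota$.
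\end{lemma}
\begin{proof}
The $(k,l)$ entry of the identity in Lemma \ref{l:quad} shows that $Z_kZ_l\in\cA$. Hence the eigenspaces of $\iota$ on $\cA'$ are $\cA$ and $\cA^-=\sum\cA Z_k$. The space $\cA^-\cA^-+\cA^-$ is a nonzero ideal of the simple algebra $\cA'$, so $\cA^-\cA^-=\cA$. Thus $\cA'$ is strongly graded by $\bb Z/2$.

By Dade's theorem \cite{Da}, $\cA'\otimes_\cA(\cdot)$ is then an equivalence from $\cA$-modules to graded $\cA'$-modules, whose inverse takes the even part. Apply this to the graded-simple modules $Y\oplus Y^\iota$ in the first case, and $(Y,\pm J)$ in the second.
\end{proof}

\subsubsection*{Infinitesimal character}
By Lemma \ref{l:inv} with $V_1=\bb Cv_0$, the $O(V)$-invariants of $U(\fk g)$ are scalars in $\cA'$. We evaluate them on the highest weight vector of $L(\la')$. Under $\fk g$ this vector has infinitesimal character $\la'-(\hf,\dots,\hf)$, which is $\lsc$ or $\lsp$ of Case D respectively. It has a zero coordinate, so it is determined by the $O(V)$-invariants. Hence it is the infinitesimal character of every summand of $Y$.

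\subsubsection*{Associated variety}
The symbol of $Z_k^2$ lies in $S(\fk g)+\gr I_{\la'}$, so $\gr Y$ is finite over $S(\fk g)$. The associated variety of $Y|_{\fk g}$ is therefore the projection of $\overline{\cO'}$, which is $\overline\cO$ by Lemma \ref{l:proj}. If there are two summands, each is a quotient of the tensor product of $V$ with the other. So both have associated variety $\overline\cO$.

\subsubsection*{The number of summands}
If $d$ is odd, then $\iota$ is induced by an element of $K'$, and every $Y$ splits. If $c=1$ and $m\ge3$, there is only one $Y$, so it splits too. If $d=0$, then $\iota$ exchanges the signs $\pm$ in \eqref{e:LS} and \eqref{e:KB}, and each pair gives one irreducible module. In all cases we obtain $\kappa$ modules.

If $Y$ is unitary, so are its summands. In that case either half of a $K'$-type of $Y$ determines the other. So the interlacing rule shows that $Y|_K$ is multiplicity free, and it gives the lists in (c). For $c=0$, $J$ is a multiple of the central element $z$, which acts on $(\mu\mid\nu)$ by $\exp\pi i(\sum\mu_i+\sum\nu_j)$. This gives the parity condition, and completes the proof of (a) and (c).

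\subsubsection*{Proof of (b)}
Suppose that an eigenspace $X$ of $J$ is unitary. Let $E:\cA'\to\cA$ be the projection along $\cA^-$. The formula
\[
\langle u\otimes x,u'\otimes x'\rangle=\langle E(u'^*u)x,x'\rangle
\]
defines a nonzero invariant Hermitian form on $Y=\cA'\otimes_\cA X$. It is a multiple of the form of \S\ref{ss:B}. So for that form, $J$ is an isometry and $X$ is definite.

If $c=1$, then $v_0$ lies in the even-dimensional factor, and $J$ reverses the sign of the last coordinate of its highest weights. By \eqref{e:sign}, $J$ is not an isometry.

If $d=1$, then $v_0$ lies in the odd-dimensional factor $Spin(2r+1)$, and $J$ preserves every $K'$-type. This factor acts nontrivially on each type. Its Lie algebra is generated by elements $Z_k$, and these anticommute with $J$. So $X$ meets every $K'$-type, and is indefinite by \eqref{e:sign}. In both cases we have a contradiction. \qed

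\subsection{Matchup with regular sections}\label{ss:match}
Consider the modules of Theorem \ref{t:rep}(c). In Case B their $K$-types are those of Proposition \ref{p:RB}, and it remains to check that the sign is the one belonging to the associated variety $\overline\cO$. The module $\gr Y$ has a $K$-stable subquotient that is nonzero and torsion free over $\bb C[\overline\cO]$. So the highest weights of $Y$ contain a translate of those of $\bb C[\overline\cO]$. Among the latter are weights with $\mu_r\ne0$, given by the $r\times r$ minors. Hence the signs agree, and $Y|_K\cong R(\cO,\psi)$.

In Case D apply \eqref{e:RD} to this representation, now called $\psi'$. It stays irreducible on $K_{e'}$, which contains $Spin(m)$. If $d=0$, we get $Y|_K\cong R(\cO,\psi')$. If $c=0$, then $\Ind_{K_{e'}}^{K_e}\psi'=\psi_+\oplus\psi_-$, where $\psi_\pm$ are the two extensions of $\psi'$ and are distinguished by the action of $z$. The two summands of $Y$ are also the eigenspaces of $z$. So their $K$-spectra are $R(\cO,\psi_+)$ and $R(\cO,\psi_-)$.

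\section{Counting representations}\label{s:count}

Let $\mathcal J$ be the unipotent ideal attached to $\bb O$ in \cite{LMM}. It is maximal, with associated variety $\overline{\bb O}$. The boundary of $\bb O$ has codimension at least four, so \cite[Theorem 1.3.1]{LY} applies. It states that passing to the fiber at $e$ of the associated graded module is a bijection between
\begin{itemize}
\item the irreducible $(\fk g,K)$-modules annihilated by $\mathcal J$ with associated variety $\overline\cO$, and
\item the irreducible representations of $K_Q$ on which $\fk k_Q$ acts by $\rho_\cO$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Only the count remains, by Section 2. The representations of $K_Q$ above are the constituents of a representation induced from a character of $K_Q^0$. So there are at most $|\pi_0(K_Q)|$ of them. By Proposition \ref{p:prim}, $\mathcal J=I_\la$ for some $\la\in\Lambda$. Lemma \ref{l:comp} bounds the number of modules with a given diagram at this $\la$ by $\kappa$. By Corollary \ref{c:trans} the bound holds on all of $\Lambda$, and by Theorem \ref{t:rep} it is attained.
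\end{proof}

In particular Theorem \ref{t:rep} lists all the modules at $\lsc$ and $\lsp$. Equality in the bound also shows that the representations of $K_Q$ above are one-dimensional.

\section{Unitarity and the infinitesimal character}

\subsection{A nilpotent self-adjoint element}
Identify $\fk g$ with $\fk g^*$ by the trace form. For $x\in\fk g$ and $u,u'\in V$ put
\[
\omega(u,u')=(xu,u'),\qquad T(u,u')=(xu,xu').
\]
In Case B, for a nonzero isotropic vector $u=u_1$, define the polynomial $\varphi_u=T(u_1,u_1)$. In Case D, for a basis $u=(u_1,u_2,u_3)$ of an isotropic $3$-plane, define
\begin{gather*}
\varphi_u=T(u_1,u_1)\,T(v,v)-T(u_1,v)^2,\\
v=\omega(u_2,u_3)u_1+\omega(u_3,u_1)u_2+\omega(u_1,u_2)u_3.
\end{gather*}
The vector $v$ is unchanged by unimodular changes of the basis $u$. So $\varphi_u\in S^\ell(\fk g)$ is a highest weight vector, for a Borel subalgebra adapted to $u$. Its degree $\ell$ and weight $\eta$ are
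\[
\ell=2,\ \ \eta=(2,0,\dots,0)\quad\text{(Case B)},\qquad \ell=6,\ \ \eta=(4,2,2,0,\dots,0)\quad\text{(Case D)}.
\]
In both cases $\ell=\eta_1+\eta_3$. On $\overline{\bb O}$ the form $T$ has rank $0$ in Case B and rank at most $1$ in Case D. So $\varphi_u$ vanishes on $\overline{\bb O}$. Let $\Phi_u\in U(\fk g)$ be its symmetrization.

\begin{lemma}\label{l:nilp}
If $I_\la$ annihilates a nonzero unitary module $X$, then $\Phi_u\in I_\la$ for all $u$.
\end{lemma}
\begin{proof}
We first note that a representation of highest weight $\theta$ can occur in $S^j(\fk g)$ only if $j\ge\theta_1+\theta_3$. Indeed, $S^j(\Lambda^2V)$ is the sum of the $GL(V)$-modules with highest weights $(\tau_1,\tau_1,\tau_3,\tau_3,\dots)$ with $\tau_1+\tau_3+\dots=j$. By Weyl's decomposition into traceless tensors, the highest weight of an $SO(V)$-constituent of such a module is bounded by this partition in every coordinate.

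By the Nullstellensatz, $\varphi_u^s\in\gr I_\la$ for some $s$. So the image of $\Phi_u^s$ in $U(\fk g)/I_\la$ lies in the image of $U_{s\ell-1}(\fk g)$. If nonzero, it is a highest weight vector of weight $s\eta$. But this weight does not occur in degrees below $s\ell$. Hence $\Phi_u^s\in I_\la$.

Since $p,q\ge3$, we can choose $u$ in the real form $\bb R^{p,q}$ of $V$. Then $\varphi_u\in S^\ell(\fk g_0)$ with $\ell$ even, so $\Phi_u$ is a symmetric operator on $X$. A nilpotent symmetric operator on a pre-Hilbert space is zero. As $I_\la$ is maximal, $\Phi_u\in I_\la$. Finally all choices of $u$ are conjugate under $SO(V)$.
\end{proof}

\subsection{A linear equation}
\begin{prop}\label{p:lin}
There is a constant $C$, depending only on $N$, with the following property. If $\la=(a;b)\in\Lambda$ and $\Phi_u\in I_\la$ for all $u$, then $a_1+b_1=C$.
\end{prop}
\begin{proof}
Permute the coordinates of $\la$, keeping the order within $a$ and within $b$, so that the first two are $a_1,b_1$. In Case D arrange also that the last two are $a_r,b_{n-r}$. The new weight is still dominant for its integral roots, so $L(\la)$ still has annihilator $I_\la$.

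Let $\fk l$ be the Levi subalgebra with simple root $\gamma_1=\ep_1-\ep_2$, together with $\gamma_2=\ep_{n-1}-\ep_n$ and $\gamma_3=\ep_{n-1}+\ep_n$ in Case D. These roots are mutually orthogonal, and none is integral for $\la$. Let $y_i$ be a root vector for $-\gamma_i$, and let $h_i$ be the basis of the Cartan subalgebra dual to the $\ep_i$. Put
\[
y=y_1\quad\text{(Case B)},\qquad y=y_1^3y_2y_3\quad\text{(Case D)}.
\]
By $\fk{sl}(2)$-theory, $y$ does not kill the highest weight vector $v_\la$ of $L(\la)$.

Let $v_{\pm i}\in V$ be vectors of weight $\pm\ep_i$ with $(v_i,v_{-i})=1$. Take $u_1=v_{-1}+v_2$, and in Case D take $u_2=v_2$, $u_3=v_{-(n-1)}$. Let $x\in\fk l$, and let $(x_{ij})$ be its matrix on the span of $v_1,v_2$. Then
\[
T(u_1,u_1)=-2x_{12}(x_{11}+x_{22}).
\]
In Case D we have in addition $\omega(u_1,u_2)=-x_{12}$ and
\[
\omega(u_1,u_3)=\omega(u_2,u_3)=T(u_1,u_3)=0.
\]
So $v=-x_{12}u_3$, and $\varphi_u(x)=x_{12}^2\,T(u_3,u_3)\,T(u_1,u_1)$. Here $T(u_3,u_3)$ is twice the product of the coefficients of $v_n$ and $v_{-n}$ in $xu_3$. As functions on $\fk l$, $x_{12}$ is a nonzero multiple of $y_1$, and $T(u_3,u_3)$ is a nonzero multiple of $y_2y_3$. Thus in both cases
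\[
\varphi_u|_{\fk l}=C_0\,y\,(h_1+h_2),\qquad C_0\ne0.
\]

Let $\Psi\in I_\la$ be the component of $\Phi_u$ that has the same weight as $y$. It commutes with the center of $\fk l$, so it acts on $v_\la$ through its Harish-Chandra projection $\Psi_{\fk l}\in U_\ell(\fk l)$. The symbol of $\Psi_{\fk l}$ is $\varphi_u|_{\fk l}$. The only ordered monomial of this weight and of degree less than $\ell$ is $y$. So
\[
\Psi_{\fk l}=C_0\,y\,(h_1+h_2-C_1),
\]
with $C_1$ independent of $\la$. Now $\Psi v_\la=0$ and $yv_\la\ne0$ give $(\la-\rho)(h_1+h_2)=C_1$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{t:main}(2)]
By Theorem \ref{t:rep}(a) there is a unitary module at $\lsc$. So the constant $C$ is the value of $a_1+b_1$ at $\lsc$. This is $n-\hf$ in Case B and $n-\frac32$ in Case D, and $\lsp$ gives the same value.

The set $\Lambda$ has two parts, according to which block is integral. On one part both $a_1$ and $b_1$ are minimal at $\lsc$, and on the other part they are minimal at $\lsp$. The two minimal values determine $\la$, except for the sign of the last half-integral coordinate in Case D. That sign does not affect the infinitesimal character, because the other block contains a zero.

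By Lemma \ref{l:nilp} and Proposition \ref{p:lin}, a unitary module therefore has infinitesimal character $\lsc$ or $\lsp$. These two cases are settled by Theorem \ref{t:rep} and Section \ref{s:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
The unitary modules are multiplicity free by Theorem \ref{t:rep}. For $\lsp$ and $m\ge3$, the remaining assertion is \S\ref{ss:match}.

For $\lsc$ we use \cite[Theorem 1.4 and \S1.3]{DM}. This states that an irreducible module annihilated by $\mathcal J$, associated to an orbit $\cO$ whose boundary has codimension at least two, is unitary and has $K$-spectrum $R(\cO,\psi)$, where $\psi$ is its isotropy representation. Apply the unitarity statement to a real form with $\min(c,d)=1$ if $m\ge3$, and to any of our real forms if $m=1$. Part (2) then shows that $\mathcal J=I_{\lsc}$. So the modules at $\lsc$ have $K$-spectra $R(\cO,\psi)$, and $\dim\psi=1$ by Section \ref{s:count}.
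\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Let $X$ have bounded multiplicities, and let $\overline\cO$ be a component of its associated variety. As in \S\ref{ss:match}, multiplication by a highest weight vector in a torsion free subquotient of $\gr X$ shows that $\bb C[\overline\cO]$ has bounded multiplicities. So $\cO$ is spherical, hence small, and Theorem \ref{t:main} applies.

It remains to list the diagrams. For $N$ odd there is one, with $r=\lfloor p/2\rfloor$. For $N$ even, consider first $p=2r$. There are two diagrams, one with $3^+$ and $c=0$, and one with $3^-$ and $c=1$. They contribute $8+8$ modules if $q=p$, and $(4+4)+2$ if $q>p$.

Now let $p,q$ be odd. The diagram with $3^+$, $c=1$ and $p=2r+1$ contributes $2$. If $q=p$, its mirror image contributes $2$ more. If $q>p$, the diagram with $3^-$, $c=0$ and $p=2r-1$ contributes $2$ for $q=p+2$, and $1+1$ for $q\ge p+4$.
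\end{proof}

\begin{thebibliography}{LMM}
\bibitem[BT]{BT} D. Barbasch, W.-Y. Tsai, \emph{Representations associated to small nilpotent orbits for real Spin groups}, J. Lie Theory 28 (2018), 987--1042; arXiv:1702.04841.
\bibitem[BV]{BV} D. Barbasch, D. Vogan, \emph{Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. 259 (1982).
\bibitem[BeG]{BeG} J. Bernstein, S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980).
\bibitem[BG]{BG} A. Bracken, H. Green, \emph{Vector operators and a polynomial identity for $SO(n)$}, J. Math. Phys. 12 (1971).
\bibitem[BCG]{BCG} P. Bravi, R. Chiriv\`i, J. Gandini, \emph{Regular functions on spherical nilpotent orbits in complex symmetric pairs: classical non-Hermitian cases}, arXiv:1602.07141.
\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
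\bibitem[Da]{Da} E. Dade, \emph{Group-graded rings and modules}, Math. Z. 174 (1980).
\bibitem[DM]{DM} D. Davis, L. Mason-Brown, \emph{Hodge theory, intertwining functors, and the Orbit Method for real reductive groups}, arXiv:2503.14794.
\bibitem[GLT]{GLT} F. Gao, B. Liu, W.-Y. Tsai, \emph{Quasi-admissible, raisable nilpotent orbits, and theta representations}, Sci. China Math. (2025).
\bibitem[J1]{J1} A. Joseph, \emph{Goldie rank in the enveloping algebra of a semisimple Lie algebra, I, II}, J. Algebra 65 (1980).
\bibitem[J2]{J2} A. Joseph, \emph{On the associated variety of a primitive ideal}, J. Algebra 93 (1985).
\bibitem[Ki]{Ki} D. King, \emph{Classification of spherical nilpotent orbits in complex symmetric space}, J. Lie Theory 14 (2004).
\bibitem[LS1]{LS1} H. Y. Loke, G. Savin, \emph{The smallest representations of nonlinear covers of odd orthogonal groups}, Amer. J. Math. 130 (2008).
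\bibitem[LS2]{LS2} H. Y. Loke, G. Savin, \emph{Dual pair correspondences for non-linear covers of orthogonal groups}, J. Funct. Anal. 255 (2008).
\bibitem[L]{L} I. Losev, \emph{Dimensions of irreducible modules over W-algebras and Goldie ranks}, Invent. Math. 200 (2015).
\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown, D. Matvieievskyi, \emph{Unipotent ideals and Harish-Chandra bimodules}, arXiv:2108.03453.
\bibitem[LY]{LY} I. Losev, S. Yu, \emph{On Harish-Chandra modules over quantizations of nilpotent orbits}, arXiv:2309.11191.
\bibitem[Me]{Me} G. Meng, \emph{Generalized MICZ-Kepler problems and unitary highest weight modules, II}, arXiv:0704.2936.
\bibitem[Ts1]{Ts1} W.-Y. Tsai, \emph{Some genuine small representations of a nonlinear double cover}, Trans. Amer. Math. Soc. 371 (2019), 5309--5340.
\bibitem[Ts2]{Ts2} W.-Y. Tsai, \emph{Lift of the trivial representation: the nonsplit type $D$ case}, arXiv:2609.23675.
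\bibitem[V]{V} D. Vogan, \emph{Associated varieties and unipotent representations}, in Harmonic analysis on reductive groups, Progr. Math. 101, Birkh\"auser, 1991.
\bibitem[Y]{Y} S. Yu, \emph{Special unipotent representations and the coadjoint orbit method}, arXiv:2607.20144.
\end{thebibliography}

\end{document}
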